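\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\mods}[1]{\mathfrak{M}_{\mathrm{#1}>0}}
\newcommand{\Spc}{\Omega_4^{\mathrm{Spin}^c}}
\newcommand{\Pinp}{\Omega_4^{\mathrm{Pin}^+}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Ricci positive moduli spaces in dimension five]{Ricci positive moduli spaces in dimension five without $\eta$ invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
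Goodman proved that the moduli space of Ricci positive metrics has infinitely many path components for an infinite family of $S^1$ bundles over $\#^a\CP^2\#^b\overline{\CP^2}$. We give a short proof of his theorem. The diffeomorphisms come from a congruence, with no pin$^+$ bordism class computed. The components are separated by the fixed point formula for an involution of a closed spin 6-manifold, with no $\eta$ invariant or boundary value problem.
\end{abstract}

\maketitle

On a closed manifold $M$, the metrics of positive Ricci curvature form an open set in the $C^\infty$ topology. Its quotient by the diffeomorphism group is the moduli space $\mods{Ric}(M)$, and $\mods{scal}(M)$ is defined in the same way for positive scalar curvature. Goodman found infinitely many 5-manifolds for which these spaces have infinitely many components. Our purpose is to give a simpler proof of that result, \cite[Theorem A]{Go}.

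\begin{main}[Goodman]\label{A}
Suppose $a+b\geq2$ and $B=\#^a\CP^2\#^b\overline{\CP^2}$. Let $d\in H^2(B,\Z)$ be a primitive class whose mod $2$ reduction is $w_2(TB)$, and let $M$ be the total space of the principal $S^1$ bundle over $B$ with first Chern class $2d$. Then $\mods{Ric}(M)$ has infinitely many path components.
\end{main}

We call $(B,d)$ a \emph{characteristic pair} if $B$ is a closed, oriented, simply connected smooth 4-manifold and $d\in H^2(B,\Z)$ is primitive, that is, part of a basis, and reduces to $w_2(TB)$. We write $M(B,d)$ for the $S^1$ bundle with first Chern class $2d$, and $d^2$ for the integer $\langle d\cup d,[B]\rangle$. Two metrics of positive scalar curvature are \emph{isotopic} if they are joined by a smooth path of such metrics. Paths are always taken to be constant near their ends.

The components in Theorem \ref{A} are told apart by the following criterion.

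\begin{main}\label{B}
For $j=0,1$ let $(B_j,d_j)$ be a characteristic pair, and let $g_j$ be an $S^1$ invariant metric on $M_j=M(B_j,d_j)$ such that both $g_j$ and its quotient metric on $B_j$ have positive scalar curvature. If $g_0$ is isotopic to $\phi^*g_1$ for some diffeomorphism $\phi:M_0\to M_1$, then
\[|d_0^2+\sign(B_0)|=|d_1^2+\sign(B_1)|.\]
\end{main}

\noindent The diffeomorphism $\phi$ is not required to preserve an orientation or any other structure.

\smallskip

We recall the earlier work. In dimensions $4k+3$, Kreck and Stolz \cite{KS} found $S^1$ bundles for which $\mods{Ric}$ has infinitely many components, and Wraith \cite{Wr} did the same for homotopy spheres bounding parallelizable manifolds. Dessai and Gonz\'alez-\'Alvaro \cite{DG} treated the homotopy $\RP^5$'s, computing relative $\eta$ invariants with the equivariant index theorem for manifolds with boundary.

The proof of Theorem \ref{A} in \cite{Go} has two long steps. The first finds infinitely many bundle structures on $M$. It uses the classification of Hambleton and Su \cite{HS} and evaluates a homomorphism $\beta:\Spc\to\Pinp$ by following pin structures down to a surface. The second computes the $\eta$ invariant of a spin$^c$ Dirac operator, which turns out to be $-(d^2+\sign(B))/16$. This requires a metric and a non-flat connection on a disc bundle, constructed so that the scalar curvature dominates the curvature of the connection. For $a+b=2$, Goodman and Wermelinger \cite{GW} gave another version of the second step. They apply the method of \cite{DG} to the involution $-1$ on the disc bundle bounded by the universal cover, as Dessai \cite{D2} does in dimensions $4k+1\geq9$. They take the evaluation of $\beta$ from \cite{Go}.

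Our proof runs as follows. In the first step, no value of $\beta$ is needed. Its target has order 16, so $M(B,d)$ depends only on $B$ and on $d^2$ mod $128$. In the second step we use the same involution as \cite{D2,GW}, but on a closed manifold. An isotopy lets us glue two disc bundles into a spin 6-manifold of positive scalar curvature, on which the involution fixes $B_0\amalg B_1$. There are no harmonic spinors, so the two terms of the fixed point formula cancel, and this is Theorem \ref{B}. Gluing two fillings along an isotopy is an idea of Gromov and Lawson \cite{GL2} and Carr \cite{Ca}, used for moduli spaces of Milnor spheres in \cite{D1}. The metrics on the disc bundles come from a single scalar curvature formula.

Like \cite{Go}, we quote the classification in \cite{HS}, the groups $\Spc$ and $\Pinp$, and the existence of Ricci positive metrics on $B$ and on bundles over it. From index theory we quote only Lichnerowicz's vanishing theorem and the Atiyah--Singer fixed point formula. No result of \cite{Go} or \cite{GW} is used. In particular we do not need, and do not reprove, the classification of free $S^1$ actions in \cite{Go}.

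Section \ref{diffeo} produces the diffeomorphisms and Section \ref{inv} contains the index theory. Theorems \ref{A} and \ref{B} are proved in Section \ref{proofs}, using a metric which is constructed in Section \ref{metric}.

\section{$S^1$ bundles with $\pi_1=\Z_2$}\label{diffeo}

We begin with the invariant used by Hambleton and Su. Let $N$ be a compact oriented manifold with a real line bundle $\mu$ and a spin structure on $TN\oplus2\mu$. The zero set $P$ of a transverse section of $\mu$ has normal bundle $\mu|_P$, which the orientation of $N$ identifies with $\det TP$. Thus
\begin{equation}\label{pin}
(TN\oplus2\mu)|_P\cong TP\oplus3\det TP .
\end{equation}
A spin structure on the right hand side is the same as a pin$^+$ structure on $P$, see \cite[Lemma 1.7]{KT}. If $N$ is closed, the pin$^+$ bordism class $[P]$ is independent of the section, since any two choices extend to a transverse section over $N\times[0,1]$.

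A closed orientable 5-manifold $M$ with $\pi_1(M)=\Z_2$ has \emph{Type III} if it is not spin but its universal cover is spin. In that case $TM\oplus2\mu$ is spin, where $\mu$ is the nontrivial real line bundle, and $P$ is called a characteristic submanifold. Up to sign, $[P]\in\Pinp$ depends only on $M$, see \cite[Section 2.2]{HS}.

\begin{thm}[{\cite[Theorem 3.1]{HS}}]\label{hs}
Let $M$ and $M'$ be smooth Type III 5-manifolds, each with torsion free $H_2$ and trivial action of $\pi_1$ on $\pi_2$. If $b_2(M)=b_2(M')$ and their characteristic submanifolds satisfy $[P]=\pm[P']$, then $M$ and $M'$ are diffeomorphic.
\end{thm}

We also use two classical bordism groups. The first is $\Pinp\cong\Z_{16}$, see \cite{KT}. For the second, regard a spin$^c$ structure on an oriented manifold $Y$ as a Hermitian line bundle $L$ together with a spin structure on $TY\oplus L$. Then
\begin{equation}\label{spinc}
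\Spc\to\Z^2,\qquad [Y,L]\mapsto\Big(\sign(Y),\ \frac{c_1(L)^2-\sign(Y)}{8}\Big)
\end{equation}
is an isomorphism, see \cite{St}.

Given a characteristic pair $(B,d)$, let $L\to B$ be the Hermitian line bundle with $c_1(L)=d$. The bundle $TB\oplus L$ has a unique spin structure, so the pair defines a class $[B,d]\in\Spc$. Let $W$ be the unit disc bundle of $L$, let $\tilde M=\partial W$, and let $\tau:W\to W$ be multiplication by $-1$. The map $v\mapsto v\otimes v$ identifies $\tilde M/\tau$ with $M=M(B,d)$. The next lemma is standard; compare \cite[Proposition 6.1]{HS}.

\begin{lem}\label{top}
$\tilde M$ is simply connected, $M$ has Type III, $\pi_1(M)$ acts trivially on $\pi_2(M)$, and $H_2(M,\Z)$ is free of rank $b_2(B)-1$.
\end{lem}

\begin{proof}
The boundary map $\pi_2(B)=H_2(B,\Z)\to\pi_1(S^1)$ of $\tilde M\to B$ is evaluation of $d$, which is onto because $d$ is primitive. So $\pi_1(\tilde M)=0$ and $\pi_1(M)=\Z_2$. The deck transformation $\tau$ is part of a circle action, so it acts trivially on $H_2(\tilde M,\Z)=\pi_2(M)$. By the Gysin sequence, $H_2(M,\Z)$ is the kernel of $2d:H_2(B,\Z)\to\Z$.

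The tangent bundles of $M$ and $\tilde M$ are stably the pullbacks of $TB$, so both manifolds are orientable. By the mod 2 Gysin sequence, the kernel of each pullback on $H^2(B,\Z_2)$ is generated by the reduction of the first Chern class. That reduction is $0$ for $M$ and $w_2(TB)\neq0$ for $\tilde M$. Hence $\tilde M$ is spin and $M$ is not.
\end{proof}

The homomorphism in the following lemma is Goodman's \cite[Section 1]{Go}. It is quickest to define it on all spin$^c$ manifolds at once.

\begin{lem}\label{beta}
There is a homomorphism $\beta:\Spc\to\Pinp$ such that, for every characteristic pair, $\beta[B,d]$ is the class of a characteristic submanifold of $M(B,d)$.
\end{lem}

\begin{proof}
For a compact spin$^c$ manifold $(Y,L)$, let $\pi:N\to Y$ be the circle bundle of real lines in $L$, and let $\mu\to N$ be the tautological real line bundle. Then $TN\cong\pi^*TY\oplus\R$ and $\pi^*L=\mu\oplus i\mu\cong2\mu$. So $N$ is oriented, and
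\[TN\oplus2\mu\cong\pi^*(TY\oplus L)\oplus\R\]
inherits a spin structure. When $Y$ is closed of dimension four, \eqref{pin} gives a class $[P]\in\Pinp$. This class is additive under disjoint union. It vanishes if $Y$ is the boundary of a spin$^c$ manifold $Z$, because the same construction applied to $Z$, with a transverse extension of the section, gives a pin$^+$ manifold bounded by $P$. Hence $\beta[Y,L]=[P]$ defines a homomorphism.

For a characteristic pair, $N=\tilde M/\tau=M(B,d)$. The unit sphere bundle of $\mu$ is the connected manifold $\tilde M$, so $\mu$ is nontrivial and $P$ is a characteristic submanifold.
\end{proof}

\begin{cor}\label{many}
Let $(B,d)$ be a characteristic pair with $b_2(B)\geq2$. There are characteristic pairs $(B,d_k)$, $k\geq1$, such that $M(B,d_k)$ is diffeomorphic to $M(B,d)$ and $|d_k^2|\to\infty$.
\end{cor}

\begin{proof}
Write $H^2(B,\Z)=\Z d\oplus K$, where $K\neq0$. Some $v\in K$ has $d\cdot v\neq0$ or $v^2\neq0$. Otherwise, by polarization, $K$ would be orthogonal to all of $H^2(B,\Z)$, contradicting Poincar\'e duality. Put $d_k=d+64kv$. This class is primitive, since its coefficient on $d$ is 1, and it is congruent to $d$ mod 2. Moreover
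\[d_k^2-d^2=128\,(k\,d\cdot v+32k^2v^2),\]
so $|d_k^2|\to\infty$. By \eqref{spinc}, the difference $[B,d_k]-[B,d]$ is divisible by 16 in $\Spc$. Since $\Pinp\cong\Z_{16}$, it follows that $\beta[B,d_k]=\beta[B,d]$. By Lemmas \ref{top} and \ref{beta}, Theorem \ref{hs} now provides the diffeomorphism.
\end{proof}

\begin{rem}
Although we do not need it, the evaluation of $\beta$ in \cite{Go} also follows quickly from the definition above. The Hopf bundle over $\CP^2$ gives $P=\RP^4$, a generator of $\Pinp$, which we call $1$. The trivial bundle over a K3 surface gives $N=K3\times\RP^1$ and $P=K3$, which represents $8$ by \cite[Section 5]{KT}. The images of these two examples under \eqref{spinc} are $(1,0)$ and $(-16,2)$. Therefore $\beta(x,y)=x\pm4y$, with the same undetermined sign as in \cite{Go}.
\end{rem}

\section{Involutions of spin 6-manifolds}\label{inv}

Let $X$ be a closed Riemannian spin manifold of even dimension, with Dirac operators $D^\pm$ on the half spinor bundles. Let $\tau$ be an orientation preserving isometric involution which lifts to an automorphism $\hat\tau$ of the spin structure. The lift may have order 4. Suppose each component $F$ of the fixed point set is oriented and has codimension two, and let $e_F$ be the Euler class of its normal bundle. The Atiyah--Singer fixed point formula states that
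\begin{equation}\label{lef}
\tr(\hat\tau|_{\ker D^+})-\tr(\hat\tau|_{\ker D^-})
=\sum_F\pm\frac{i}{2}\left\langle\frac{\hat A(TF)}{\cosh(e_F/2)},[F]\right\rangle ,
\end{equation}
see \cite[Section 5]{AS}, \cite{AH} or \cite[Section III.14]{LM}. There is one sign for each component, and its value will not matter.

\begin{lem}\label{fix}
Let $X$ be a closed, simply connected spin 6-manifold with a metric of positive scalar curvature. Let $\tau$ be an isometric involution whose fixed point set has exactly two components $F_0$ and $F_1$, both oriented 4-manifolds, with normal Euler classes $e_0$ and $e_1$. Then
\[|e_0^2+\sign(F_0)|=|e_1^2+\sign(F_1)|.\]
\end{lem}

\begin{proof}
The involution preserves orientation because its fixed point set has even codimension. It lifts to the spin structure because that structure is unique. By Lichnerowicz's theorem \cite[Section II.8]{LM}, positive scalar curvature implies $\ker D^\pm=0$, so the left side of \eqref{lef} is zero. The two terms on the right therefore have the same absolute value. By the signature theorem,
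\[\left\langle\frac{\hat A(TF_j)}{\cosh(e_j/2)},[F_j]\right\rangle
=\left\langle-\frac{p_1(TF_j)}{24}-\frac{e_j\cup e_j}{8},[F_j]\right\rangle
=-\frac{\sign(F_j)+e_j^2}{8}.\qedhere\]
\end{proof}

\section{Components of the moduli space}\label{proofs}

To apply Lemma \ref{fix} we need to fill in a circle bundle with positive scalar curvature. The following lemma is proved in Section \ref{metric}.

\begin{lem}\label{fill}
Let $W$ be the unit disc bundle of a Hermitian line bundle over a closed manifold $B$. Let $g$ be an $S^1$ invariant metric on $\partial W$ such that $g$ and its quotient metric $g_B$ have positive scalar curvature. Then $W$ has an $S^1$ invariant metric $h$ of positive scalar curvature which is a product near the boundary, and $h|_{\partial W}$ is isotopic to $g$ through $S^1$ invariant metrics.
\end{lem}

\begin{proof}[Proof of Theorem \ref{B}]
Define $L_j$, $W_j$ and $\tilde M_j=\partial W_j$ from $(B_j,d_j)$ as in Section \ref{diffeo}. The lift of $g_j$ to $\tilde M_j$ is $S^1$ invariant and has the same quotient metric as $g_j$, so Lemma \ref{fill} gives a metric $h_j$ on $W_j$. Lift $\phi$ to a diffeomorphism $\tilde\phi:\tilde M_0\to\tilde M_1$ of the universal covers. Since $\tau$ is the only nontrivial deck transformation on each side, $\tilde\phi\circ\tau=\tau\circ\tilde\phi$.

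Now lift the isotopy from $g_0$ to $\phi^*g_1$ and concatenate it with the two isotopies from Lemma \ref{fill}. The result is a smooth path $\gamma_s$, $s\in[0,1]$, of $\tau$ invariant metrics of positive scalar curvature on $\tilde M_0$, from $h_0|_{\tilde M_0}$ to $\tilde\phi^*(h_1|_{\tilde M_1})$. The metric $\gamma_s+\Lambda^2ds^2$ on $\tilde M_0\times[0,1]$ is a product near both ends. Its scalar curvature is $\scal(\gamma_s)+O(\Lambda^{-2})$, which is positive for large $\Lambda$, as in \cite[Lemma 3]{GL1}. Thus the closed manifold
\[X=W_0\ \cup\ \big(\tilde M_0\times[0,1]\big)\ \cup_{\tilde\phi}\ W_1\]
has a metric of positive scalar curvature. The involutions of the three pieces combine to an isometric involution of $X$. Its fixed point set consists of the zero sections $B_0$ and $B_1$, whose normal Euler classes are $\pm d_0$ and $\pm d_1$.

By van Kampen's theorem $X$ is simply connected. Each $W_j$ is spin, because $TW_j$ is the pullback of $TB_j\oplus L_j$. Since $H^1(\tilde M_0,\Z_2)=0$, the Mayer--Vietoris sequence shows that
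\[H^2(X,\Z_2)\to H^2(W_0,\Z_2)\oplus H^2(W_1,\Z_2)\]
is injective, so $w_2(TX)=0$. The theorem now follows from Lemma \ref{fix}.
\end{proof}

The Ricci positive metrics are supplied by two known results.

\begin{thm}\label{ric}\
\begin{itemize}
\item[1)] \textup{(Sha and Yang \cite{SY})} Every $\#^a\CP^2\#^b\overline{\CP^2}$ has a metric of positive Ricci curvature.
\item[2)] \textup{(Gilkey, Park and Tuschmann \cite[Theorem 0.1]{GPT})} Let $(B,g_B)$ be a closed connected manifold of positive Ricci curvature, and let $M\to B$ be a principal $S^1$ bundle with $\pi_1(M)$ finite. Then $M$ has an $S^1$ invariant metric of positive Ricci curvature whose quotient metric is $g_B$.
\end{itemize}
\end{thm}

\noindent Part 1) also follows from Perelman's connected sum construction \cite{P} in the form given in \cite[Theorems B and C]{Bu}.

\begin{proof}[Proof of Theorem \ref{A}]
Corollary \ref{many} gives characteristic pairs $(B,d_k)$ and diffeomorphisms $\phi_k:M\to M(B,d_k)$. After passing to a subsequence, the numbers $|d_k^2+\sign(B)|$ are pairwise distinct. By Theorem \ref{ric}, $M(B,d_k)$ has an $S^1$ invariant Ricci positive metric $g_k$ with a Ricci positive quotient metric.

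Call two metrics of positive scalar curvature on $M$ equivalent if one is isotopic to a pullback of the other by a diffeomorphism. By Theorem \ref{B}, the metrics $\phi_k^*g_k$ are pairwise inequivalent. The equivalence classes are invariant under diffeomorphisms. They are also open, since each metric of positive scalar curvature has a convex neighborhood consisting of such metrics. Their intersections with the set of Ricci positive metrics therefore descend to a partition of $\mods{Ric}(M)$ into disjoint open sets. A path in $\mods{Ric}(M)$ stays in one of these sets, so the metrics $\phi_k^*g_k$ represent distinct path components.
\end{proof}

The same metrics represent infinitely many components of $\mods{scal}(M)$.

\section{Metric on the disc bundle}\label{metric}

It remains to prove Lemma \ref{fill}. Let $\theta$ be a real connection form on a principal $S^1$ bundle over a Riemannian manifold $(Y,g_Y)$. Let $\omega$ be the 2-form on $Y$ which pulls back to $d\theta$, and let $w$ be a positive function on $Y$. We omit pullbacks from the notation. For one dimensional fibers, O'Neill's formula \cite[9.37]{Be} reads
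\begin{equation}\label{scal}
\scal(g_Y+w^2\theta^2)=\scal(g_Y)-\frac{2\Delta w}{w}-\frac12w^2|\omega|^2 ,
\end{equation}
where $\Delta=\operatorname{div}\operatorname{grad}$ and $|\omega|^2=\sum_{i<j}\omega(e_i,e_j)^2$ in an orthonormal frame. We use it first to make the length of the fibers constant. We then cap off the fibers with discs, as Kreck and Stolz do for geodesic orbits in \cite[Lemma 4.2]{KS}.

\begin{proof}[Proof of Lemma \ref{fill}]
Write $g=g_B+u^2\theta^2$, where $u$ is the length of the action field and $\theta$ is the connection form whose kernel is orthogonal to the orbits. The inequality
\[\scal(g_B)\,w-2\Delta w>0\]
holds for $w=u$ by \eqref{scal}, and for $w=1$ by hypothesis. Its left side is linear in $w$, so it holds for $u_s=(1-s)u+s$ whenever $s\in[0,1]$. By compactness there is $\epsilon\in(0,1)$ such that, for all $s\in[0,1]$,
\[\scal(g_B+\epsilon^2u_s^2\theta^2)=\frac{\scal(g_B)\,u_s-2\Delta u_s}{u_s}-\frac12\epsilon^2u_s^2|\omega|^2>0 .\]
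Also $\scal(g_B+t^2u^2\theta^2)\geq\scal(g)>0$ for $t\in[\epsilon,1]$, again by \eqref{scal}. Together these two paths give an $S^1$ invariant isotopy from $g$ to $g'=g_B+\epsilon^2\theta^2$.

Choose a smooth concave function $f:[0,1]\to[0,\epsilon]$ with $f(r)=r$ near $0$ and $f(r)=\epsilon$ near $1$. On the complement $\partial W\times(0,1]$ of the zero section, set
\[h=g_B+dr^2+f(r)^2\theta^2 .\]
This metric is $S^1$ invariant and equals $g'+dr^2$ near the boundary. In a local trivialization with fiber coordinate $z=re^{i\varphi}$ we have $\theta=d\varphi+A$ for a 1-form $A$ on the base. Near $r=0$ we then have $h=g_B+|dz+izA|^2$, so $h$ extends to a smooth metric on $W$. Finally, \eqref{scal} with $Y=B\times(0,1]$ and $g_Y=g_B+dr^2$ gives
\[\scal(h)=\scal(g_B)-\frac{2f''}{f}-\frac12f^2|\omega|^2\ \geq\ \scal(g_B)-\frac12\epsilon^2|\omega|^2=\scal(g')>0 .\]
The lower bound is a positive function on $B$, and by continuity it holds along the zero section as well.
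\end{proof}

\end{document}
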